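\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\newcommand{\one}{\mathbf{1}}
\newcommand{\Pcal}{\mathcal{P}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Subtraction-free complexity via averaging]{Subtraction-free complexity,\\
weighted averages, and Schur functions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Fomin, Grigoriev and Koshevoy, extending work of Koev, showed that Schur
functions, their skew, double and supersymmetric versions, and generating
functions of spanning trees can be computed in polynomially many additions,
multiplications and divisions. We give short elementary proofs of these results.

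All four kinds of Schur functions are handled by one recursion, which rests on
a one-line identity for the difference of two weighted averages. The bound for
skew shapes drops from $O(n^5)$ to $O(n^3)$, and the supersymmetric case needs
no restriction on the shape.

The result on spanning trees is reduced to the count of trees on three vertices.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Some polynomials with exponentially many positive terms are easy to evaluate
because they are determinants. Do they remain easy when subtraction is
forbidden? For Schur functions, P.~Koev~\cite{Koev} (see also~\cite{CDEKK})
found that they do. S.~Fomin, D.~Grigoriev and G.~Koshevoy~\cite{FGK} gave a
second proof, and extended the result to double, supersymmetric and skew Schur
functions. They also treated generating functions of spanning trees. The aim of
this paper is to prove these theorems with as little as possible.

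The argument for Schur functions in~\cite{FGK} deforms a pseudoline
arrangement, applying a Pl\"ucker relation at each step. Skew and supersymmetric
functions each call for a further study of vanishing minors. Koev's argument
maintains the canonical bidiagonal factorization of a totally nonnegative matrix
while rows are deleted. R.~Huang and J.~Xue \cite[Section~3]{HX} carry that
method over to bidiagonal products of any rank, using three rules for moving
factors past one another, each with its own degenerate cases. One can also reach
tableau sums through generalized domino shuffling~\cite{Propp}, after embedding
them into an Aztec diamond and dealing with zero weights. Shuffling is itself a
form of matrix refactorization~\cite{CD}.

Our proof uses no relations among minors and no normal form, and never reorders
two factors. A Schur function is the determinant of a product of rectangular
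bidiagonal matrices. Rescale the factors so that their rows sum to~$1$. Each
factor then replaces a sequence by weighted averages of neighboring terms, so it
acts on the \emph{differences} of the sequence as well. This action is given by a
smaller bidiagonal matrix, whose entries are copied from the old one. Passing to
differences preserves the determinant, and we repeat. That is the whole
algorithm.

The ingredients are classical. The rescaling is a Doob transform. The passage to
differences appears in the duality of monotone Markov chains~\cite{Siegmund} and
in the analysis of corner cutting~\cite{GQ}. Writing a submatrix as a bidiagonal
product is taken from \cite[Section~2.2]{HX}, and the order of magnitude in our
Proposition~\ref{prop:det} can also be extracted from \cite[Section~3]{HX}. Our
contribution is the short proof obtained by combining the rescaling with the
differences.

For spanning trees we keep the star-mesh algorithm of~\cite{FGK}, known for
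Markov chains as state reduction~\cite{GTH}, and change its justification. The
proof in~\cite{FGK}, like the related ones in \cite{Sonin,GKMS}, groups trees by
forests and then applies the Cayley--Pr\"ufer formula. A shorter standard route
is Gaussian elimination combined with the Matrix-Tree Theorem. We need neither
theorem: we reroute one edge at a time, which leaves three trees to inspect.

Section~\ref{sec:model} fixes the model and Section~\ref{sec:results} states the
results. The recursion is given in Section~\ref{sec:det} and applied to Schur
functions in Section~\ref{sec:schur}. Section~\ref{sec:trees}, on trees, is
independent of these two. We do not revisit the separate lower bounds of
\cite[Section~8]{FGK}.

\section{Computational complexity}
\label{sec:model}

A \emph{subtraction-free circuit} starts from variables and positive integers,
and each of its gates adds, multiplies or divides two earlier values. Its
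\emph{size} is the number of gates. Let $\Pcal$ consist of $0$ and all rational
functions computed by such circuits.

It is convenient to allow $0$ as an intermediate value, although never as a
divisor. This costs nothing. In $\Pcal$, a sum vanishes only if both terms do,
and a product only if one of the factors does. So once we know which inputs are
identically zero, we know the same for every gate, and the gates with a zero
argument can be erased. Whenever an algorithm below asks whether a value is zero,
the question is thus answered while the circuit is being built. The circuit
itself contains no tests. An output that is identically zero is detected in the
same way and needs no gates.

\section{Main results}
\label{sec:results}

\subsection*{Schur functions and their variations}

Let $\nu\subset\lambda$ be partitions and let $k\ge1$. We write $\ell(\lambda)$
for the number of nonzero parts of~$\lambda$, and $\lambda'$ for the conjugate
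partition. The box $s$ in row $i$ and column $j$ has \emph{content} $C(s)=j-i$.
Given weights $w_{t,c}\in\Pcal$, set
\begin{equation}
\label{eq:S}
S_{\lambda/\nu}(w)=\sum_T\ \prod_{s\in\lambda/\nu} w_{T(s),\,C(s)},
\end{equation}
where $T$ runs over the semistandard tableaux of shape $\lambda/\nu$ with entries
in $\{1,\dots,k\}$.

\begin{theorem}
\label{th:main}
The sum $S_{\lambda/\nu}(w)$ can be computed from the weights $w_{t,c}$ by a
subtraction-free circuit of size at most $3\,(k+\lambda_1+\ell(\nu))^3$.
\end{theorem}

The polynomials we are after are instances of \eqref{eq:S}. For $\lambda$ with at
most $k$ parts, the skew and double Schur polynomials are
\begin{align}
\label{eq:skew}
s_{\lambda/\nu}(x_1,\dots,x_k)
&=\sum_T\prod_{s\in\lambda/\nu}x_{T(s)},\\
\label{eq:double}
s_\lambda(x_1,\dots,x_k\,|\,y)
&=\sum_T\prod_{s\in\lambda}\bigl(x_{T(s)}+y_{T(s)+C(s)}\bigr),
\end{align}
with entries in $\{1,\dots,k\}$. Taking $\nu=\varnothing$, or $y=0$, gives the
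Schur polynomial~$s_\lambda$. These sums are classically equal to the
determinants used as definitions in~\cite{FGK}, namely
\[
\det\bigl(h_{\lambda_i-\nu_j-i+j}(x_1,\dots,x_k)\bigr)_{i,j=1}^k
\quad\text{and}\quad
\frac{\det\bigl(\prod_{b=1}^{\lambda_i+k-i}(x_j+y_b)\bigr)_{i,j=1}^k}
{\prod_{i<j}(x_i-x_j)};
\]
see \cite[I.(5.4), I.(5.12)]{Macdonald} and \cite[(6.16)]{Macdonald92}. As in
\cite{FGK,GG,Macdonald92}, the supersymmetric Schur polynomial
$s_\lambda(x_1,\dots,x_k;y_1,\dots,y_m)$, for any~$\lambda$, is the sum
\eqref{eq:double} taken over tableaux with arbitrary positive entries, where
$x_t=0$ for $t>k$ and $y_j=0$ for $j>m$.

\begin{corollary}
\label{cor:schur}
\begin{enumerate}
\item[(a)]
Let $\ell(\lambda)\le k$ and $n=k+\lambda_1$. Each of the polynomials
$s_\lambda(x_1,\dots,x_k)$, $s_\lambda(x_1,\dots,x_k\,|\,y)$ and
$s_{\lambda/\nu}(x_1,\dots,x_k)$ has a subtraction-free circuit of size $O(n^3)$.
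The bit complexity, counted as in~\cite{FGK}, is $O(n^3\log^2n)$.
\item[(b)]
For every $\lambda$, the polynomial $s_\lambda(x_1,\dots,x_k;y_1,\dots,y_m)$ has a
subtraction-free circuit of size $O((k+m+\lambda_1+\ell(\lambda))^3)$.
\end{enumerate}
\end{corollary}

Part (a) contains Theorems 2.1, 2.4 and 2.5 of~\cite{FGK}; the last of these
gives $O(n^5)$ for skew shapes. Theorem~4.4 of~\cite{FGK} is the case
$k\ge\lambda_1+\ell(\lambda)-2$ of part~(b), in which our bound becomes
$O((k+m)^3)$.

\subsection*{Spanning trees}

The weight of a tree in a weighted graph is the product of its edge weights. In
the directed case, all edges of the tree must point towards a fixed root.

\begin{theorem}[{\cite[Theorem~2.8]{FGK}}]
\label{th:trees}
For a simple graph or digraph on $n$ vertices, the total weight of its spanning
trees can be computed from the edge weights by a subtraction-free circuit of size
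$O(n^3)$.
\end{theorem}

Without division, the complete digraph requires exponential size, by a theorem of
M.~Jerrum and M.~Snir~\cite{JS}. Together the two results give the exponential
separation found in~\cite{FGK}.

\section{Subtraction-free computation of a determinant}
\label{sec:det}

Call an $r\times s$ matrix with entries in $\Pcal$ \emph{bidiagonal} if $|r-s|=1$
and its $(i,j)$ entry vanishes unless $j-i\in\{0,s-r\}$. The two possible shapes
are illustrated by
\[
\begin{pmatrix}*&*&0\\0&*&*\end{pmatrix},\qquad
\begin{pmatrix}*&0\\ *&*\\0&*\end{pmatrix}.
\]
A matrix is \emph{stochastic} if each of its rows sums to~$1$. In every
dimension, $\one$ denotes the vector $(1,\dots,1)$, and $\Delta$ denotes the map
$(f_1,\dots,f_s)\mapsto(f_2-f_1,\dots,f_s-f_{s-1})$.

\begin{lemma}
\label{lem:diff}
Let $P$ be a stochastic bidiagonal $r\times s$ matrix with $r,s\ge2$. Then
$\Delta P=P'\Delta$ for a bidiagonal $(r-1)\times(s-1)$ matrix $P'$ whose nonzero
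entries are entries of~$P$.
\end{lemma}

\begin{proof}
Put $c=0$ if $s>r$, and $c=-1$ if $s<r$. Then
$(Pf)_i=p_if_{i+c}+q_if_{i+c+1}$ with $p_i+q_i=1$. (If $c=-1$, then $p_1=q_r=0$,
and we set $f_0=f_r=0$.) Comparing both $(Pf)_i$ and $(Pf)_{i+1}$ with
$f_{i+c+1}$, we get
\begin{equation}
\label{eq:key}
(Pf)_{i+1}-(Pf)_i=p_i\,(f_{i+c+1}-f_{i+c})+q_{i+1}\,(f_{i+c+2}-f_{i+c+1}).
\end{equation}
The differences involving the two artificial coordinates have coefficient $p_1=0$
or $q_r=0$. So we let the $i$th row of $P'$ have $p_i$ in column $i+c$ and
$q_{i+1}$ in column $i+c+1$.
\end{proof}

\begin{proposition}
\label{prop:det}
Let $B_t$ be a bidiagonal $n_t\times n_{t-1}$ matrix for $t=1,\dots,L$, where
$1\le d=n_0=n_L\le n_t\le n$. Then $\det(B_L\cdots B_1)$ can be computed from the
entries of the $B_t$ by a subtraction-free circuit of size at most $6dLn$.
\end{proposition}

\begin{proof}
Set $v_0=\one$, $v_t=B_tv_{t-1}$ and $D_t=\operatorname{diag}(v_t)$. The row sums
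of $B_tD_{t-1}$ are the coordinates of~$v_t$. Dividing each row by its sum, we
obtain
\[
B_tD_{t-1}=D_tP_t
\]
with $P_t$ stochastic and bidiagonal. (A row with sum zero is a zero row. For that
row of $P_t$, take a single $1$ in any allowed position.) Since $D_0$ is the
identity,
\[
B_L\cdots B_1=D_LQ,\qquad\text{where } Q=P_L\cdots P_1\text{ and }Q\one=\one.
\]
If $d=1$, then $Q=1$ and the determinant is $v_L$. Otherwise
Lemma~\ref{lem:diff} gives $\Delta Q=Q'\Delta$, where $Q'=P_L'\cdots P_1'$. The map
$\Delta$ is onto, and $Q$ acts as the identity on its kernel, the line spanned
by~$\one$. Hence $\det Q=\det Q'$, and
\begin{equation}
\label{eq:recursion}
\det(B_L\cdots B_1)=\det D_L\cdot\det(P_L'\cdots P_1').
\end{equation}
The last determinant has the same form as the first, with every dimension lowered
by one. Finding the $v_t$ and $P_t$ takes two multiplications, one addition and
two divisions per row, and forming the $P_t'$ takes no arithmetic. So one use of
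\eqref{eq:recursion} costs at most $5Ln+d\le6Ln$ gates, and there are $d$ rounds.
\end{proof}

\section{Schur functions and their variations}
\label{sec:schur}

It remains to write $S_{\lambda/\nu}(w)$ as such a determinant. This is the
familiar column-by-column encoding of tableaux behind the dual Jacobi--Trudi
formula. We include the proof.

Put $d=\lambda_1$ and $N=d+\ell(\nu)$. We may assume that $d\ge1$. We may also
assume that $\ell(\lambda)\le\ell(\nu)+k$, since otherwise there are no tableaux.
The rule
\[
J(\mu)=\{\mu_j'+d+1-j:\ 1\le j\le d\}
\]
is a bijection from partitions with $\mu_1\le d$ to $d$-element sets of positive
integers. For $t=1,\dots,k$, let $M_t$ be the bidiagonal $(N+t)\times(N+t-1)$
matrix with
\[
(M_t)_{a,a}=1,\qquad (M_t)_{a+1,a}=w_{t,\,d-a}.
\]

\begin{lemma}
\label{lem:minor}
$S_{\lambda/\nu}(w)$ is the minor of $M_k\cdots M_1$ with rows $J(\lambda)$ and
columns $J(\nu)$.
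\end{lemma}

\begin{proof}
Consider the minor of $M_t$ with rows $J(\rho)=\{b_1>\dots>b_d\}$ and columns
$J(\mu)=\{a_1>\dots>a_d\}$. Only the diagonal term of its expansion can be
nonzero. Indeed, a nonzero term matching columns $a>\tilde a$ to rows
$b<\tilde b$ would give $a\le b<\tilde b\le\tilde a+1\le a$. Now
$b_j-a_j=\rho_j'-\mu_j'$, and $d-a_j$ is the content of the box in row $\mu_j'+1$
and column~$j$. So the minor equals $\prod_{s\in\rho/\mu}w_{t,C(s)}$ if $\rho$
arises from $\mu$ by adding at most one box to each column, and it is zero
otherwise.

By the Cauchy--Binet formula, the minor of the product is therefore a sum over
chains $\nu=\mu^0\subset\dots\subset\mu^k=\lambda$ of such additions. Writing $t$
in the boxes of $\mu^t/\mu^{t-1}$ identifies these chains with the tableaux
in~\eqref{eq:S} and preserves weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
An identity matrix with one row removed is bidiagonal, and so is its transpose.
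Multiplying by the former on the left deletes a row, and multiplying by the latter
on the right deletes a column. The submatrix in Lemma~\ref{lem:minor} is obtained
from $M_k\cdots M_1$ by deleting $k+\ell(\nu)$ rows and $\ell(\nu)$ columns. It is
thus a product of $L=2(k+\ell(\nu))$ bidiagonal matrices, all of whose dimensions
lie between $d$ and $n=k+\ell(\nu)+d$. Proposition~\ref{prop:det} gives a circuit
of size at most
\begin{equation}
\label{eq:count}
12\,d\,(k+\ell(\nu))\,n\le 3n^3.\qedhere
\end{equation}
\end{proof}

\begin{example}
Let $\lambda=(2)$, $\nu=\varnothing$, $k=2$ and $w_{t,c}=x_t$. Write
$e_1=x_1+x_2$ and $e_2=x_1x_2$. Then
\[
M_2M_1=
\begin{pmatrix}1&0&0\\x_2&1&0\\0&x_2&1\\0&0&x_2\end{pmatrix}
\begin{pmatrix}1&0\\x_1&1\\0&x_1\end{pmatrix}
=\begin{pmatrix}1&0\\e_1&1\\e_2&e_1\\0&e_2\end{pmatrix},
\]
and rows $2$ and $3$ give $s_{(2)}=e_1^2-e_2$. Here $v_1=(1,\,1+x_1,\,x_1)$, and
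after the two deletions we have $v_4=(1+e_1,\,e_1+e_2)$. The matrices $P_3'$ and
$P_4'$ select the middle entry of $P_2'P_1'$. So \eqref{eq:recursion} replaces the
difference $e_1^2-e_2$ by
\[
(1+e_1)(e_1+e_2)
\left(\frac{x_2}{1+e_1}\cdot\frac1{1+x_1}
+\frac{x_1}{e_1+e_2}\cdot\frac{x_1}{1+x_1}\right)=x_1^2+x_1x_2+x_2^2.
\]
\end{example}

\begin{proof}[Proof of Corollary~\ref{cor:schur}]
For \eqref{eq:skew}, take $w_{t,c}=x_t$ and note that $\ell(\nu)\le k$. For
\eqref{eq:double}, take $\nu=\varnothing$ and $w_{t,c}=x_t+y_{t+c}$. The matrices
$M_t$ then involve only $1\le t+c<k+\lambda_1$, so the weights cost $O(n^2)$
additions. The bit complexity is dealt with in Remark~\ref{rem:bit}.

For (b), put $K=k+m+\ell(\lambda)$. An entry $T(s)>K$ satisfies both $T(s)>k$ and
$T(s)+C(s)>m$, so its factor in \eqref{eq:double} vanishes. Hence we can use the
same weights, some of which are now zero, and apply Theorem~\ref{th:main} with $K$
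in place of~$k$.
\end{proof}

\begin{remark}
\label{rem:bit}
The bit complexity in \cite[Remark~3.1]{FGK} accounts for choosing the operations
and for performing them on numbers of $O(\log n)$ bits. It is not a bound for
exact evaluation at long inputs. Our circuit is produced by three nested loops,
over rounds, factors and rows. Each step handles $O(1)$ indices, zero flags and
arithmetic operations, at a cost of $O(\log^2n)$ under this convention. The total
is $O(n^3\log^2n)$.
\end{remark}

\begin{remark}
In Corollary~\ref{cor:schur}(a), as in \cite[Section~5]{FGK}, partitions have at
most $k$ parts. For taller skew shapes the bound $O((k+\lambda_1)^5)$ still
follows. If $s_{\lambda/\nu}\ne0$, then each column of $\lambda/\nu$ has at most
$k$ boxes. Removing the empty rows does not change $s_{\lambda/\nu}$ and leaves
$\ell(\nu)\le k\lambda_1$. Now use the left-hand side of~\eqref{eq:count}.
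\end{remark}

\section{Spanning trees}
\label{sec:trees}

Only the directed case needs a proof. In an undirected graph, choose a root and
replace each edge by two opposite edges of the same weight. Every spanning tree
then has exactly one orientation towards the root.

Let $V$ be the vertex set and $r$ the root. For $u\ne r$, let $x_{uw}\in\Pcal$ be
the weight of the edge $u\to w$, with $x_{uw}=0$ if the edge is absent. A directed
spanning tree is the same thing as a map $f:V\setminus\{r\}\to V$ without cycles,
and we wish to compute
\[
\varphi=\sum_f\ \prod_{u\ne r}x_{u,f(u)}.
\]
Loops occur in no tree, so we discard them whenever they arise.

\begin{lemma}[Rerouting an edge]
\label{lem:reroute}
Let $u$, $v$, $r$ be distinct. Suppose that $y=\sum_wx_{vw}\ne0$, and put
$p_w=x_{vw}/y$. Then $\varphi$ does not change if we delete the edge $u\to v$ and
add $x_{uv}\,p_w$ to the weight of $u\to w$ for every $w\ne v$.
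\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:trees}]
If $V=\{r\}$, then $\varphi=1$. Otherwise pick $v\ne r$ and compute~$y$. If $y=0$,
then $\varphi=0$. If not, apply Lemma~\ref{lem:reroute} to each $u\notin\{r,v\}$
in turn. Afterwards $v$ is a leaf of every tree of nonzero weight, and it may be
attached to any other vertex. Hence $\varphi=y\,\varphi'$, where $\varphi'$ is the
generating function on $V\setminus\{v\}$ with weights $x_{uw}+x_{uv}\,p_w$. This is
the star-mesh identity \cite[Lemma~7.3]{FGK}. It removes a vertex using $O(n^2)$
gates, and we apply it $n-1$ times.
\end{proof}

In terms of the Laplacian matrix, Lemma~\ref{lem:reroute} is a row operation. The
following direct argument avoids determinants.

\begin{proof}[Proof of Lemma~\ref{lem:reroute}]
Fix the values of $f$ away from $u$ and $v$, in such a way that they create no
cycle. For $w\in V$, let $\rho(w)$ be the first of the vertices $r,u,v$ in the
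sequence $w,f(w),f(f(w)),\dots$. Let $\alpha$, $\beta$, $\gamma$ be the sums of
$p_w$ over the vertices with $\rho(w)=r$, $u$, $v$, respectively. Then
$\alpha+\beta+\gamma=1$. A choice of $f(u)$ and $f(v)$ completes $f$ to a tree
exactly when
\[
\bigl(\rho(f(u)),\,\rho(f(v))\bigr)\in\{(r,r),\ (r,u),\ (v,r)\}.
\]
Leave out the product of the fixed weights, which is a common factor. Deleting
$u\to v$ takes away $x_{uv}\,y\,\alpha$ from the total weight of these
completions. The weights added to the edges $u\to w$ bring in
\[
x_{uv}\,y\,(\alpha\alpha+\alpha\beta+\gamma\alpha)=x_{uv}\,y\,\alpha.\qedhere
\]
\end{proof}

\end{document}
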